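\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\D}{\mathcal D}
\newcommand{\En}{\mathcal E}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Sharp moment bounds for defocusing NLS soliton condensates and finite gap solutions of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tovbis and Wang proved that the kurtosis of a genus one soliton condensate for the defocusing NLS equation is at most $3/2$. We show that in every genus $n\geq1$ the set of values of the kurtosis is exactly the open interval $(1,\,2-\frac1{n+1})$. The upper bound comes from a stronger statement about random phase finite gap solutions: all exponential moments of such a solution are bounded by those of a sum of $n+1$ independent plane waves of equal amplitudes with the same mean intensity. This bound is sharp for every genus and every value of the exponent. The proof combines a variational formula for deformed quasimomentum differentials with a maximum principle in the space of branch points. We also obtain a sharp bound on the kurtosis of a general dark soliton gas in terms of its mass and energy. It is attained by the diluted condensates.
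\end{abstract}

\tableofcontents

\section{Introduction}\label{sec-intro}

The statistical description of large soliton ensembles began with Zakharov's kinetic equation for a rarefied gas of KdV solitons \cite{Za}. El \cite{El} reached finite densities by letting the genus of a finite gap solution grow while its spectral bands shrink. This thermodynamic limit produces two integral equations, the nonlinear dispersion relations (NDR), for the density of states $u$ and the density of fluxes $v$. It was extended to the focusing Nonlinear Schr\"odinger (NLS) equation in \cite{ET}. The densest gases are called soliton condensates. In the cases studied in \cite{CERT,TW24}, a condensate is described by the quasimomentum and quasienergy differentials of a hyperelliptic Riemann surface, whose genus is called the genus of the condensate.

For the defocusing NLS (defNLS) equation
\begin{equation}\label{NLS}
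i\psi_t+\psi_{xx}-2|\psi|^2\psi=0
\end{equation}
this theory was developed by Tovbis and Wang \cite{TW}. They derived the NDR for a gas of dark solitons and solved them for condensates. They also showed that a condensate has the same average densities and fluxes as the finite gap solutions on its Riemann surface. These averages determine the mean intensity and the kurtosis,
\begin{equation}\label{kappa}
M=\av{|\psi|^2},\qquad \kappa=\frac{\av{|\psi|^4}}{M^2}.
\end{equation}
The kurtosis is the usual indicator of how likely large waves are; for a complex Gaussian field $\kappa=2$. It is proved in \cite[Section 7]{TW} that $\kappa=1$ in genus zero and $1\leq\kappa\leq 3/2$ in genus one. The latter proof uses the elliptic formula for $|\psi|^2$ and an estimate of the ratio of complete elliptic integrals, so it is specific to genus one.

One-point statistics of focusing gases were studied in \cite{CERTRS,CE}. For \eqref{NLS}, Del Vecchio Del Vecchio, Bastianello, De Luca and Mussardo \cite{DBDM} expressed the distribution of $|\psi|^2$ in a generalized Gibbs ensemble through linear integral equations, by taking the semiclassical limit of formulae for the quantum Bose gas \cite{BPC}. Dark soliton gases of arbitrary genus and their asymptotics were recently considered in \cite{BWYZ,YGC}. We are not aware of a sharp bound on the kurtosis in any genus $n\geq2$.

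In this paper we find such bounds for all $n$, and not only for the fourth moment. Put $N=n+1$ and let $I_0,I_1$ be the modified Bessel functions. Our main result, Theorem \ref{th-main} in Section \ref{sec-exp}, states that a genus $n$ solution with uniformly distributed phases satisfies
\begin{equation}\label{intro-main}
\av{e^{s\Re\psi}}=\av{I_0(s|\psi|)}\leq I_0\big(s\sqrt{M/N}\big)^N\qquad\text{for all } s\in\R .
\end{equation}
The right hand side is the value of the same average for the field $\sqrt M S_N$, where
\begin{equation}\label{SN}
S_N=N^{-1/2}\big(e^{i\theta_1}+\dots+e^{i\theta_N}\big)
\end{equation}
with independent uniform phases is Pearson's random walk. For linear superpositions, the extremal role of equal amplitudes is classical, see \cite{BC}. The content of \eqref{intro-main} is that defocusing interaction of $N$ modes, however strong, cannot exceed this linear extremum. In Section \ref{sec-kurt} we deduce that the kurtosis of genus $n\geq 1$ condensates takes all values in the interval
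\begin{equation}\label{intro-kurt}
1<\kappa<2-\frac1{n+1}
\end{equation}
and no others. Thus the bound $3/2$ is strict, and the next sharp bounds are $5/3$, $7/4$, $9/5,\dots$

The proof does not use theta functions. In Section \ref{sec-fg} we recall the distribution of the Dirichlet data. In Section \ref{sec-quasi} we attach to the left hand side of \eqref{intro-main} a deformation of the quasimomentum differential and compute its variation with the branch points. This allows us to show that a configuration violating the bound could be moved, inside a compact set, to one violating it more. The direction of the motion is supplied by an inequality on real-rooted polynomials, proved in Appendix \ref{sec-app}.

Finally, in Section \ref{sec-gas} we turn to general solutions of the NDR. We prove that $\kappa\leq 2H/(H+M^2)<2$, where $H$ is the average energy density. The diluted condensates of \cite[Section 8]{TW} turn this bound into an equality.

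\section{Random phase finite gap solutions of the defNLS}\label{sec-fg}

Fix real points $a_1<\dots<a_{2N}$. As in \cite{TW}, the segments
\[
\gamma_j=[a_{2j-1},a_{2j}]=[\tau_j-r_j,\tau_j+r_j],\qquad j=1,\dots,N,
\]
are called bands; their interiors are the gaps in the spectrum of the Zakharov--Shabat operator. We write
\[
\gamma=\bigcup_{j}\gamma_j,\qquad \ell=\sum_{j}r_j,\qquad R(z)=\prod_{i=1}^{2N}(z-a_i)^{1/2},
\]
where $R$ is analytic in $\C\setminus\gamma$ and $R(z)\sim z^N$ at infinity. Its boundary value from above is denoted by $R_+$. The Riemann surface of $R$ has genus $n=N-1$. If $\gamma\subset[-1,1]$, it is the surface of the condensate whose spectral support is the closure of $[-1,1]\setminus\gamma$.

We use the following classical description of the bounded finite gap solutions of \eqref{NLS} on this surface, see \cite{BBEIM,GH} and, for a recent treatment, \cite{FLLZ}. They form an $N$-dimensional torus, whose angles are the $n$ nonlinear phases and the overall phase of $\psi$. A point of the torus is specified by its Dirichlet data, that is, by points $\mu_j\in\gamma_j$ together with signs $\epsilon_j$ selecting a shore of $\gamma_j$. With a suitable choice of the Dirichlet condition, the trace formula reads
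\begin{equation}\label{trace}
X:=\Re\psi=\sum_{j=1}^N(\mu_j-\tau_j).
\end{equation}
Translations of the torus, which include the $x$ and $t$ flows and the rotations $\psi\mapsto e^{i\phi}\psi$, are generated by the Dubrovin vector fields
\begin{equation}\label{Dub}
\dot\mu_j=\epsilon_j|R(\mu_j)|\prod_{i\neq j}\frac{\zeta-\mu_i}{\mu_j-\mu_i},\qquad \zeta\in\R .
\end{equation}

In Sections \ref{sec-fg}--\ref{sec-kurt}, $\av{\cdot}$ is the average over the translation invariant probability measure on the torus. It does not depend on $x,t$. By Lagrange interpolation, the form $\sum_j\epsilon_j\mu_j^kd\mu_j/|R(\mu_j)|$, $0\leq k\leq N-1$, takes the constant value $\zeta^k$ on the field \eqref{Dub}. The exterior product of these $N$ forms is therefore invariant. Hence $(\mu_1,\dots,\mu_N)$ has distribution proportional to
\begin{equation}\label{Haar}
\prod_{i<j}(\mu_j-\mu_i)\prod_{j=1}^N\frac{d\mu_j}{|R(\mu_j)|},\qquad \mu_j\in\gamma_j .
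\end{equation}
In the variables $\mu_j=\tau_j+r_j\cos\theta_j$, $\theta_j\in[0,\pi]$, we have $X=\sum r_j\cos\theta_j$, and \eqref{Haar} becomes
\begin{equation}\label{Haar2}
\prod_{i<j}(\mu_j-\mu_i)\prod_{i\neq j}\big((\mu_j-\tau_i)^2-r_i^2\big)^{-1/2}\,d\theta_1\cdots d\theta_N .
\end{equation}

\begin{remark}\label{rem-cont}
The density \eqref{Haar2} is positive and continuous in all its variables as long as the bands are disjoint, even if some of them collapse to points. If $r_i=0$, the product of the factors involving the index $i$ is constant. So the distribution of $X$ depends continuously on the bands, and collapsed bands can be erased without changing it. Note also that a dilation of all $a_i$ multiplies $X$ by the same factor. In particular, the distribution of $\psi/\sqrt M$ is dilation invariant, and the restriction $\gamma\subset[-1,1]$ plays no role for it.
\end{remark}

Since the distribution of $\psi$ is rotation invariant, $\av{e^{sX}}=\av{I_0(s|\psi|)}$. For real $s$ we set
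\begin{equation}\label{Fwm}
F(s)=\av{e^{sX}},\qquad w(s)=\frac{F'(s)}{F(s)},\qquad m(s)=\frac{w(s)}s .
\end{equation}
Up to normalization, $F$ is the generating function used in \cite{BPC,DBDM}. The three functions are real analytic in $s$ and in the branch points. The function $w$ is odd and is the mean of $X$ under the weight $e^{sX}$, so $0<w(s)<\ell$ for $s>0$. From $F=1+Ms^2/4+\kappa M^2s^4/64+O(s^6)$ we get
\begin{equation}\label{m-exp}
m(s)=\frac M2-\frac{(2-\kappa)M^2}{16}s^2+O(s^4).
\end{equation}

\section{Deformed quasimomentum differentials}\label{sec-quasi}

Throughout this section all $r_j>0$. Introduce the real monic polynomial
\begin{equation}\label{Ps}
P_s(z)=\frac1{F(s)}\Big\langle e^{sX}\prod_{j=1}^N(z-\mu_j)\Big\rangle .
\end{equation}
This is Heine's formula for a multiple orthogonal polynomial, as the next lemma shows.

\begin{lemma}\label{lem-P}
For all real $s$,
\begin{equation}\label{orth}
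\int_{\gamma_j}\frac{e^{sx}P_s(x)}{|R(x)|}\,dx=0,\qquad j=1,\dots,N.
\end{equation}
The polynomial $P_s$ has exactly one zero $\xi_j(s)$ in the interior of each $\gamma_j$, and
\begin{equation}\label{sum-xi}
\sum_j\xi_j(s)=\sum_j\tau_j+w(s).
\end{equation}
\end{lemma}

\begin{proof}
The product $\prod_{i<k}(\mu_k-\mu_i)\prod_k(x-\mu_k)$ is the Vandermonde determinant of $\mu_1,\dots,\mu_N,x$, so it changes sign when $x$ and $\mu_j$ are exchanged. By \eqref{trace} and \eqref{Haar}, these two variables are integrated in \eqref{orth} over the same segment with the same weight. This gives \eqref{orth}. Hence $P_s$ changes sign inside each of the $N$ bands. Formula \eqref{sum-xi} is the coefficient of $z^{N-1}$ in \eqref{Ps}.
\end{proof}

Thus $e^{sz}P_s\,dz/R$ has zero periods around the bands. For $s=0$ it is the real normalized quasimomentum differential. Define
\begin{equation}\label{hU}
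h_s(x)=e^{-sx}\int_{a_{2j-1}}^xe^{sy}\,\Im\frac{P_s(y)}{R_+(y)}\,dy\quad(x\in\gamma_j),\qquad
U_s(z)=\frac1\pi\int_\gamma\frac{h_s(x)}{z-x}\,dx .
\end{equation}
By \eqref{orth}, $h_s$ vanishes at all branch points. Integration by parts and Cauchy's formula give
\begin{equation}\label{ODE}
U_s'(z)+sU_s(z)=\frac1\pi\int_\gamma\Im\frac{P_s(x)}{R_+(x)}\,\frac{dx}{z-x}=1-\frac{P_s(z)}{R(z)} .
\end{equation}
By \eqref{sum-xi}, the right hand side is $w(s)/z+O(z^{-2})$. Therefore
\begin{equation}\label{m-int}
m(s)=\frac1\pi\int_\gamma h_s(x)\,dx,\qquad U_s(z)=\frac{m(s)}z+O(z^{-2}),
\end{equation}
where the case $s=0$ follows by continuity.

The following facts about the quasimomentum are known from the theory of comb mappings, see \cite{KK95,KK08}. We include their short proof.

\begin{lemma}\label{lem-P0}
We have $P_0^2\geq R^2$ on $\R$ and $\ell^2\leq NM$. The last inequality is strict if $N\geq2$.
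\end{lemma}

\begin{proof}
On $\gamma_j$ we have $R_+=i(-1)^{N-j}|R|$, while $P_0(x)$ has the sign of $(-1)^{N-j}(x-\xi_j(0))$. So $h_0$ first increases and then decreases on $\gamma_j$, and is positive in its interior. By \eqref{ODE},
\begin{equation}\label{P0R}
\frac{P_0(z)}{R(z)}=1+\frac1\pi\int_\gamma\frac{h_0(x)\,dx}{(z-x)^2}.
\end{equation}
This proves $P_0^2\geq R^2$ on $\R\setminus\gamma$. On $\gamma$ the inequality holds because $R^2\leq0$.

Multiply \eqref{P0R} by $R_j(z)=\sqrt{(z-\tau_j)^2-r_j^2}\sim z$ and integrate around $\gamma_j$. The left hand side becomes analytic near $\gamma_j$, and the residue theorem yields
\[
0=-\frac{r_j^2}2+\frac1\pi\int_{\gamma_j}h_0\,dx-\frac1\pi\int_{\gamma\setminus\gamma_j}h_0\,(R_j'-1)\,dx .
\]
Here $R_j'>1$ on $\R\setminus\gamma_j$. Summing over $j$ and using \eqref{m-int} with $m(0)=M/2$, we get $\sum r_j^2\leq M$, strictly if $N\geq2$. It remains to use $\ell^2\leq N\sum r_j^2$.
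\end{proof}

We now vary the branch points. For $y\in\R\setminus\{a_1,\dots,a_{2N}\}$ consider the Loewner vector field
\begin{equation}\label{Dy}
\D_y=\sum_{i=1}^{2N}\frac1{y-a_i}\,\frac{\partial}{\partial a_i}.
\end{equation}
At $s=0$ the next proposition is a standard variational formula of Rauch type.

\begin{proposition}\label{prop-var}
For all real $s$,
\begin{equation}\label{var}
\frac{\partial m(s)}{\partial a_i}=\operatorname*{Res}_{z=a_i}\frac{P_s(z)P_{-s}(z)}{R^2(z)},
\qquad
\D_y\,m(s)=\frac{P_s(y)P_{-s}(y)}{R^2(y)}-1 .
\end{equation}
\end{proposition}

\begin{proof}
Take disjoint open discs $B_j\supset\gamma_j$ and put
\[
g_j(z)=\frac1{R(z)}\int_{a_{2j-1}}^z\frac{e^{s\zeta}P_s(\zeta)}{R(\zeta)}\,d\zeta,\qquad z\in B_j\setminus\gamma_j .
\]
By \eqref{orth}, the integral is single valued, takes opposite values on the two shores of $\gamma_j$, and is $O(|R(z)|)$ at both endpoints. Hence $g_j$ is analytic in $B_j$. Evaluating $R\,(Rg_j)'=e^{sz}P_s$ at an endpoint $a$ of $\gamma_j$, we find
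\begin{equation}\label{g-end}
\tfrac12\,(R^2)'(a)\,g_j(a)=e^{sa}P_s(a).
\end{equation}
By \eqref{ODE}, there are constants $C_j$ such that
\begin{equation}\label{local}
e^{sz}U_s(z)=\int_0^ze^{s\zeta}d\zeta+C_j-R(z)g_j(z),\qquad z\in B_j\setminus\gamma_j .
\end{equation}

All the terms here are smooth in the branch points. For $U_s(z)$, $z\notin\gamma$, this is seen by substituting $x=\tau_j+r_j\cos\theta$ in \eqref{hU}. For $C_j$, divide \eqref{local} by $R$ and integrate over a fixed positively oriented loop $A_j\subset B_j$ around $\gamma_j$; the term $g_j$ drops out and $\oint_{A_j}dz/R\neq0$. For $g_j$ it then follows from \eqref{local} and Cauchy's formula.

Let $\partial=\partial/\partial a_i$. Since $\partial R=-R/(2(z-a_i))$, differentiation of \eqref{local} gives
\[
\partial U_s\,\frac{P_{-s}}R=\partial C_j\,\frac{e^{-sz}P_{-s}}R+e^{-sz}P_{-s}\Big(\frac{g_j}{2(z-a_i)}-\partial g_j\Big).
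\]
Apply $\frac1{2\pi i}\oint_{A_j}$ and sum over $j$. On the left we move the contour to infinity and obtain $\partial m(s)$, by \eqref{m-int}. The first term on the right contributes nothing, by \eqref{orth} with $s$ replaced by $-s$. The second term can have a pole only at $z=a_i$. By \eqref{g-end}, its residue is $P_s(a_i)P_{-s}(a_i)/(R^2)'(a_i)$. This is the first formula in \eqref{var}. The second is the partial fraction expansion of $P_sP_{-s}/R^2$, which tends to $1$ at infinity.
\end{proof}

\section{Exponential moments in arbitrary genus}\label{sec-exp}

We can now prove the main result.

\begin{theorem}\label{th-main}
Let $\psi$ be a finite gap solution of \eqref{NLS} of genus $n=N-1$ with uniformly distributed phases and mean intensity $M$. Then
\begin{equation}\label{w-bound}
w(s)\leq\sqrt{NM}\;\frac{I_1\big(s\sqrt{M/N}\big)}{I_0\big(s\sqrt{M/N}\big)},\qquad s>0,
\end{equation}
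and consequently
\begin{equation}\label{F-bound}
\Big\langle I_0\big(s|\psi|/\sqrt M\big)\Big\rangle\leq I_0\big(s/\sqrt N\big)^N,\qquad s\in\R .
\end{equation}
Both inequalities are strict if $n\geq1$ and $s\neq0$. For every $n$ and $s$, the right hand side of \eqref{F-bound} is the supremum of the left hand side over all surfaces of genus $n$.
\end{theorem}

\begin{proof}
Fix $s>0$ and $N$. Denote the right hand side of \eqref{w-bound} by $W(M)=\sqrt{NM}\,c$, where $c=c(M)\in[0,1)$ is the ratio of the Bessel functions. The function $f=I_1/I_0$ satisfies $f'(x)+f(x)/x=1-f(x)^2$, so
\begin{equation}\label{Wprime}
W'(M)=\frac s2\,(1-c^2).
\end{equation}

For $A,\delta>0$ let $\mathcal K$ be the set of all $(a_1,\dots,a_{2N})\in[-A,A]^{2N}$ with
\[
a_{2j-1}\leq a_{2j}\quad(1\leq j\leq N),\qquad a_{2j+1}-a_{2j}\geq\delta\quad(1\leq j<N).
\]
Choose $A,\delta$ so that $\mathcal K$ contains the given configuration. The set $\mathcal K$ is compact and, by Remark \ref{rem-cont}, the function $\Psi=w(s)-W(M)$ is continuous on it. It vanishes when all bands are collapsed. We claim that at a point where $\Psi$ attains its maximum, neither of the following can hold:
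\begin{itemize}
\item[(i)] $\Psi>0$;
\item[(ii)] $\Psi=0$ and at least two bands are not collapsed.
\end{itemize}
The claim implies that $\max\Psi=0$, which is \eqref{w-bound}, and that the inequality is strict for $n\geq1$.

Suppose that (i) or (ii) holds at a maximum point. Erase the collapsed bands and apply Section \ref{sec-quasi} to the remaining ones. Their number is between $1$ and $N$. Lemma \ref{lem-P0} gives $\ell\leq\sqrt{NM}$, strictly in case (ii). In both cases $0<c<1$ and
\begin{equation}\label{wcl}
w(s)>c\,\ell .
\end{equation}
By Lemma \ref{lem-P0} and Theorem \ref{th-app}, the set
\[
\gamma(c)=\{y\in\gamma:\ P_0^2(y)\leq c^2\,(P_0^2(y)-R^2(y))\}
\]
meets each band in a segment and has total length at most $2c\ell$. On the other hand, \eqref{sum-xi} and \eqref{wcl} give
\[
\sum_j\big(\xi_j(s)-\xi_j(-s)\big)=2w(s)>2c\ell .
\]
So one of the points $\xi_j(\pm s)$, call it $y$, lies outside $\gamma(c)$. Since $R^2(y)<0$, this means that
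\begin{equation}\label{steep}
(1-c^2)\Big(1-\frac{P_0^2(y)}{R^2(y)}\Big)>1 .
\end{equation}
We have $P_s(y)P_{-s}(y)=0$. Proposition \ref{prop-var}, used at $s$ and at $0$, shows that
\[
\D_y\,w(s)=-s,\qquad \D_yM=-2\Big(1-\frac{P_0^2(y)}{R^2(y)}\Big).
\]
Together with \eqref{Wprime} and \eqref{steep} this yields
\begin{equation}\label{ascent}
\D_y\Psi=-s+s(1-c^2)\Big(1-\frac{P_0^2(y)}{R^2(y)}\Big)>0 .
\end{equation}

Now move every branch point, including those of the collapsed bands, by $a_i\mapsto a_i+\varepsilon/(y-a_i)$ with small $\varepsilon>0$. All points move towards $y$, so they stay in $[-A,A]$. Collapsed bands stay collapsed, and the others stay open. The function $a\mapsto1/(y-a)$ increases on each side of $y$, and $y$ is interior to a band, so the distances between adjacent bands increase. Thus the new configuration belongs to $\mathcal K$. By \eqref{ascent} it has a larger value of $\Psi$. This contradiction proves the claim.

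Integration of \eqref{w-bound} from $0$ to $s$ gives \eqref{intro-main} for $s>0$, and both sides of \eqref{intro-main} are even. Replacing $s$ by $s/\sqrt M$ we obtain \eqref{F-bound}.

To prove sharpness, fix distinct centers $\tau_j\in(-1,1)$ and let $r_1=\dots=r_N=r\to0$. The density \eqref{Haar2} converges uniformly to a positive constant. Hence $M/r^2=2\av{X^2}/r^2\to N$, and the uniformly bounded variables $X/\sqrt M$ converge in distribution to $\Re S_N$, see \eqref{SN}. The left hand side of \eqref{F-bound} therefore tends to $I_0(s/\sqrt N)^N$.
\end{proof}

Theorem \ref{th-main} controls the probability of large waves and all moments of the intensity. Below, $\mathbb E$ denotes the expectation over the phases in \eqref{SN}.

\begin{corollary}\label{cor-tail}
In the setting of Theorem \ref{th-main}, for all $\rho>0$ and all integers $k\geq1$,
\begin{equation}\label{tail}
\operatorname{Prob}\big(|\psi|\geq\rho\sqrt M\big)\leq\inf_{s>0}\frac{I_0(s/\sqrt N)^N}{I_0(s\rho)},
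\qquad
\frac{\av{|\psi|^{2k}}}{M^k}\leq7\sqrt k\;\mathbb E|S_N|^{2k}.
\end{equation}
\end{corollary}

\begin{proof}
The first bound is Markov's inequality. For the second, the product formula for $I_0$ gives
\[
\Phi(s):=I_0(s/\sqrt N)^N=\sum_{j\geq0}b_js^{2j}=\prod_{i\geq1}(1+\lambda_is^2),\qquad
b_j=\frac{\mathbb E|S_N|^{2j}}{4^j(j!)^2},\quad\lambda_i>0 .
\]
So $b_js^{2j}/\Phi(s)$, $j\geq0$, is the distribution of a sum $Z$ of independent Bernoulli variables. Choose $s$ so that its mean is $k$. Its variance is then at most $k$, and $|Z-k|<2\sqrt k$ with probability at least $3/4$. This event involves at most $5\sqrt k$ values of $Z$. If a sum of independent Bernoulli variables has an integer mean, that mean is its most probable value (see \cite{Da}; infinite sums follow by truncation). Therefore $\Phi(s)\leq7\sqrt k\,b_ks^{2k}$. It remains to bound the left hand side of \eqref{F-bound} from below by its term of degree $2k$.
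\end{proof}

\begin{remark}
By the last paragraph of the proof of Theorem \ref{th-main}, the factor $7\sqrt k$ in \eqref{tail} cannot be replaced by a number less than $1$. For $k=2$ it can be replaced by $1$, as we show next. We have not proved this for $k\geq3$.
\end{remark}

\section{Kurtosis for the genus $n$ defNLS condensates}\label{sec-kurt}

By \cite[Sections 6, 7]{TW}, the quantities $\av{|\psi|^2}$ and $\av{|\psi|^4}$ of a condensate are linear combinations of its average densities and fluxes, and these equal the corresponding averages for the finite gap solutions on its Riemann surface. So the kurtosis of a condensate is the number $\kappa$ in \eqref{m-exp}. This is the only property of the thermodynamic limit used in this section.

\begin{theorem}\label{th-kurt}
For every $n\geq1$, the set of values of the kurtosis of genus $n$ defNLS condensates is the open interval $\big(1,\,2-\frac1{n+1}\big)$.
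\end{theorem}

\begin{proof}
The right hand side of \eqref{w-bound}, divided by $s$, equals $\frac M2-\frac{M^2}{16N}s^2+O(s^4)$. Comparing it with \eqref{m-exp}, we get
\[
K:=(2-\kappa)M^2-\frac{M^2}N\geq0 .
\]

Suppose that $K=0$ for some configuration of $N\geq2$ nondegenerate bands. This is an interior minimum of $K$, so $\D_yK=0$ for all $y$. Take $y=\xi_j(0)$ and put $\varrho_j=|R(y)/P_0'(y)|$. Since $P_{\pm s}(y)=\mp s\,\xi_j'(0)P_0'(y)+O(s^2)$, Proposition \ref{prop-var} gives
\[
\D_y\,m(s)=-1+\frac{\xi_j'(0)^2}{\varrho_j^2}\,s^2+O(s^3).
\]
By \eqref{m-exp}, $\D_yM=-2$ and $\D_y\big[(2-\kappa)M^2\big]=-16\,\xi_j'(0)^2/\varrho_j^2$. Thus $\D_yK=0$ means that $|\xi_j'(0)|=\frac12\varrho_j\sqrt{M/N}$. Now \eqref{sum-xi}, Theorem \ref{th-app} and Lemma \ref{lem-P0} yield
\[
\frac M2=w'(0)=\sum_j\xi_j'(0)\leq\frac12\sqrt{\frac MN}\,\sum_j\varrho_j\leq\frac\ell2\sqrt{\frac MN}<\frac M2,
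\]
a contradiction. Hence $\kappa<2-1/N$.

By the Cauchy--Schwarz inequality $\kappa\geq1$, with equality only if $|\psi|$ is constant. In that case $|\psi|=\max X=\ell$, and by rotation invariance $\operatorname{Prob}(X>\ell-\varepsilon)$ is of exact order $\varepsilon^{1/2}$. But \eqref{Haar2} shows that this probability is $O(\varepsilon^{N/2})$. So $\kappa>1$ for $N\geq2$.

Finally, $\kappa$ is continuous on the connected set $-1<a_1<\dots<a_{2N}<1$. It tends to $1$ when all bands but one collapse, by Remark \ref{rem-cont}. It tends to $\mathbb E|S_N|^4=2-1/N$ along the family used for sharpness in Theorem \ref{th-main}. Hence all intermediate values occur.
\end{proof}

\begin{corollary}
A defNLS condensate has $\kappa<2$. If $\kappa>1$, its genus is greater than $(\kappa-1)/(2-\kappa)$.
\end{corollary}

\section{General defNLS gases and diluted condensates}\label{sec-gas}

A general dark soliton gas on the unit background is given by a compact set $\Gamma\subset[-1,1]$ and a spectral scaling function $\sigma\geq0$ on $\Gamma$. Its NDR, derived in \cite{TW}, are
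\begin{equation}\label{NDR}
Gu+\sigma u=\sqrt{1-z^2},\qquad Gv+\sigma v=2z\sqrt{1-z^2},\qquad z\in\Gamma,
\end{equation}
where $Gu(z)=\int_\Gamma G(z,z')u(z')\,dz'$ and
\[
G(\cos\theta,\cos\phi)=\ln\left|\frac{\sin\frac{\theta+\phi}2}{\sin\frac{\theta-\phi}2}\right|=2\sum_{k\geq1}\frac{\sin k\theta\,\sin k\phi}k .
\]
With $z=\cos\theta$, put $u_k=\int_\Gamma u\sin k\theta\,dz$ and $v_k=\int_\Gamma v\sin k\theta\,dz$. Let $H=\av{|\psi_x|^2+|\psi|^4}$. The averages of the gas found in \cite[Section 7]{TW} can be written as
\begin{equation}\label{gas-av}
M=1-2u_1,\qquad H=1-2u_1-\tfrac23u_3,\qquad \av{|\psi|^4}=2H-1+v_2 .
\end{equation}
In this section we take \eqref{gas-av} as their definition.

\begin{theorem}\label{th-gas}
Let $u,v\in L^p(\Gamma)$, $p>1$, be real solutions of \eqref{NDR} with $M>0$. Then
\begin{equation}\label{gas-bound}
\kappa\leq\frac{2H}{H+M^2}<2 .
\end{equation}
The first inequality is an equality for the diluted condensates, so it is sharp for every value of $H/M^2\in(1,\infty)$.
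\end{theorem}

\begin{proof}
For $f=\sum f_k\sin k\theta$ and $g=\sum g_k\sin k\theta$ let $\En(f,g)=\frac\pi2\sum kf_kg_k$. Functions with $\En(f,f)<\infty$ form a Sobolev space of order $1/2$, which is embedded in every $L^q$, $q<\infty$. So $f\mapsto\int_\Gamma uf\,dz$ and $f\mapsto\int_\Gamma vf\,dz$ are bounded functionals on it, equal to $\sum u_kf_k$ and $\sum v_kf_k$.

Define on $[-1,1]$
\[
h=\sqrt{1-z^2}-Gu,\qquad \eta=2z\sqrt{1-z^2}-Gv .
\]
Their sine coefficients are $h_k=\delta_{k1}-2u_k/k$ and $\eta_k=\delta_{k2}-2v_k/k$. Hence $h$ and $\eta$ have finite energy, and for every $f$ of finite energy
\begin{equation}\label{weak}
\En(h,f)+\pi\int_\Gamma uf\,dz=\frac\pi2f_1,\qquad \En(\eta,f)+\pi\int_\Gamma vf\,dz=\pi f_2 .
\end{equation}
Formulae \eqref{gas-av} become $M=h_1$, $H=h_1+h_3$ and $\av{|\psi|^4}=2H-\eta_2$. Multiplication by $z$ acts by $(zf)_k=\frac12(f_{k-1}+f_{k+1})$, where $f_0=0$. Substituting this in the series, we find
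\begin{equation}\label{zh}
(zh)_2=\frac H2,\qquad (z^2h)_1=\frac H4,\qquad \En(zh,zh)=\En(h,z^2h)+\frac\pi8M^2 .
\end{equation}

On $\Gamma$ we have $h=\sigma u$ and $\eta=\sigma v$. Therefore \eqref{weak} and \eqref{zh} give
\begin{align*}
\En(\eta,\eta)+\pi\int_\Gamma\sigma v^2dz&=\pi\eta_2,\\
\En(\eta,zh)+\pi\int_\Gamma\sigma zuv\,dz&=\frac\pi2H,\\
\En(zh,zh)+\pi\int_\Gamma\sigma z^2u^2dz&=\frac\pi8(H+M^2).
\end{align*}
These are the entries of the Gram matrix of the pairs $(\eta,v)$ and $(zh,zu)$ for a nonnegative quadratic form. The last entry is positive because $h\neq0$. By the Cauchy--Schwarz inequality, $\eta_2\geq2H^2/(H+M^2)$. Hence
\[
\av{|\psi|^4}=2H-\eta_2\leq\frac{2HM^2}{H+M^2},
\]
which proves \eqref{gas-bound}.

For the diluted condensate with parameter $\alpha\in(0,1)$ one has $\Gamma=[-1,1]$ and
\[
u=\frac\alpha\pi,\qquad v=\frac{4\alpha z}{\pi(2-\alpha)},\qquad \sigma=\frac{\pi(1-\alpha)}\alpha\sqrt{1-z^2}.
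\]
Then $M=H=1-\alpha$, and the right hand side of the first inequality in \eqref{gas-bound} is $2/(2-\alpha)$. This is the kurtosis computed in \cite[Section 8]{TW}.
\end{proof}

\appendix
\section{An inequality on real-rooted polynomials}\label{sec-app}

Here we prove the estimate used in Theorems \ref{th-main} and \ref{th-kurt}. It is in the spirit of Boole's identity for the level sets of rational functions. We keep the notation of Section \ref{sec-fg}, with all $r_j>0$.

\begin{theorem}\label{th-app}
Let $P$ be a real monic polynomial of degree $N$ with a zero $\xi_j$ in the interior of each band $\gamma_j$, and suppose that $T=P^2-R^2\geq0$ on $\R$. Then for $0<c<1$ the set $\{y\in\gamma:\ P^2(y)\leq c^2T(y)\}$ meets each band in a segment, and its total length $L(c)$ satisfies
\begin{equation}\label{L}
L(c)\leq2c\,\ell .
\end{equation}
Moreover, $\sum_j|R(\xi_j)/P'(\xi_j)|\leq\ell$.
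\end{theorem}

We first describe the roots of the polynomial $\Pi_c=P^2-c^2T$. It is monic of degree $2N$ for every $c\in\C$.

\begin{lemma}\label{lem-real}
There are increasing homeomorphisms $y_j:[-1,1]\to\gamma_j$, real analytic with $y_j'>0$ on $(-1,1)$, such that the roots of $\Pi_c$ are $y_j(\pm c)$, $j=1,\dots,N$. The set in Theorem \ref{th-app} is the union of the segments $[y_j(-c),y_j(c)]$, and $y_j'(0)=|R(\xi_j)/P'(\xi_j)|$.
\end{lemma}

\begin{proof}
On $\gamma_j$ we have $T>0$, and $T=P^2$ at the endpoints. So, for one choice of the sign, the function $\varphi_j=\pm P/\sqrt T$ equals $-1$ at $a_{2j-1}$ and $1$ at $a_{2j}$. For $0<c<1$ it takes both values $\pm c$ inside $\gamma_j$. This accounts for all $2N$ roots of $\Pi_c=T(\varphi_j-c)(\varphi_j+c)$. Hence each of these values is taken once, with nonzero derivative. The same holds for the value $0$, since the zeros of $P$ are simple. Also $|\varphi_j|<1$ inside $\gamma_j$, where $R^2<0$. We take $y_j=\varphi_j^{-1}$ and note that $T(\xi_j)=|R(\xi_j)|^2$.
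\end{proof}

\begin{lemma}\label{lem-Herg}
The odd function $L(c)=\sum_j\big(y_j(c)-y_j(-c)\big)$, $-1<c<1$, extends analytically to the upper half-plane $\C^+$, and $\Im L>0$ there.
\end{lemma}

\begin{proof}
Let $c\in\C^+$, so that $c^2\notin[0,\infty)$. The polynomials $P^2$ and $T$ are nonnegative on $\R$ and have no common zero. Hence $\Pi_c$ has no real roots. Let $S(c)$ be the sum of its roots in the upper half-plane minus the sum of its roots in the lower half-plane, counted with multiplicities. By the argument principle $S$ is analytic in $\C^+$, and clearly $\Im S>0$.

Since $y_j'>0$, for $c\in\C^+$ close to a point of $(-1,1)$ the root $y_j(c)$ lies in the upper half-plane and $y_j(-c)$ lies in the lower one. So $S=L$ for such $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-app}]
By Lemma \ref{lem-Herg}, $L$ has a Herglotz representation with a positive measure $\nu$. This measure vanishes on $(-1,1)$, because $L$ is analytic and real there. Differentiating the representation three times, we get
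\[
L'''(c)=6\int_{|t|\geq1}\frac{d\nu(t)}{(t-c)^4}\geq0,\qquad -1<c<1 .
\]
As $L$ is odd, $L''(0)=0$, and so $L$ is convex on $[0,1]$. Since $L(0)=0$ and $L(1)=2\ell$, we obtain \eqref{L} and $L'(0)\leq2\ell$. By Lemma \ref{lem-real}, $L'(0)=2\sum_j|R(\xi_j)/P'(\xi_j)|$, which completes the proof.
\end{proof}

\end{document}
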